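# Optimal exponents for the simulation of fermion dynamics by Poisson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact representation of the evolution of lattice fermions by Poisson processes stopped at a random time, and an adaptive algorithm that evaluates it. In real time, the cost of a matrix element falls from $\exp(2\lambda t)$ to $\exp(\pi\lambda t/4)$, where $\lambda$ is the largest absolute row sum of the Hamiltonian. In imaginary time, it falls from $\exp(2\Delta t)$ to $\exp[\pi\sqrt{\Delta t\ln(1/\varepsilon)/2}]$, where $\Delta$ is the distance of the ground state energy from its sign-free lower bound and $\varepsilon$ is the additive error. We prove that both leading exponents are optimal among all classical algorithms that access the states through samples and amplitudes.

---

The cost of a fermion simulation is governed by the cancellations between its trajectories [1]. Beccaria, Presilla, De Angelis and Jona-Lasinio [2], building on [3], wrote the evolution operator as an expectation over Poisson processes. They argued that the best jump rates reproduce Green Function Monte Carlo (GFMC) in continuous time; importance sampling was developed further in [4]. Whatever the rates, the second moment of such an estimator is at least the square of its mean absolute weight, which grows exponentially in time. The same square appears in general path sampling bounds [5], and in the random walk algorithm of Montanaro and Shao [6], which costs $e^{2\lambda t}$ in real time. In imaginary time, polynomial approximation [7] gives a cost exponential in $\sqrt t$, but governed by the full bandwidth of the Hamiltonian rather than by the severity of its sign problem. The bounds of [8] for the ground state energy likewise involve the full energy scale. Combining data from several imaginary times is an established practice [9], and [6] also proves exponential lower bounds. To our knowledge, the optimal exponents were not known. In this paper we determine them, in both real and imaginary time.

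Consider the Hubbard Hamiltonian

$$
H=-\sum_{i<j}\sum_{\sigma=\uparrow\downarrow}\eta_{ij}\,(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma})+\sum_iU_i\,n_{i\uparrow}n_{i\downarrow},
\tag{1}
$$

in an invariant sector of the occupation number configurations $n$. Our construction applies to any finite Hermitian matrix $H_{nn'}$. Fix a guiding function $g_n>0$ with $\sum_ng_n^2=1$, for instance a constant, and put

$$
\|A\|_g=\max_n\sum_{n'}|A_{nn'}|\,g_{n'}/g_n .
\tag{2}
$$

Let $\varphi,\psi$ be arbitrary unit vectors. The matrix elements of [2] correspond to two basis vectors.

In real time, choose a real $c$ and $\lambda\ge\|H-c\|_g$, and set

$$
\mathcal A_R=\langle\varphi|e^{-iHt}|\psi\rangle,\qquad \Omega=\lambda,\qquad G=\frac{c-H}{\lambda},\qquad \tau=\lambda t .
$$

In imaginary time, let $E_0$ be the ground state energy and choose

$$
E_*\le\min_n\Big[H_{nn}-\sum_{n'\ne n}|H_{nn'}|\frac{g_{n'}}{g_n}\Big],\qquad E_*<E\le E_0,\qquad \Omega\ge\max_nH_{nn}-E_* .
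$$

With $\Delta=E-E_*$, set

$$
\mathcal A_I=\langle\varphi|e^{-t(H-E)}|\psi\rangle,\qquad G=1-\frac{H-E_*}{\Omega},\qquad \tau=\Delta t .
$$

In both cases $\|G\|_g\le1$, so the spectrum of $G$ lies in $[-1,1]$. If $g$ is the ground state of the sign-free Hamiltonian, whose off-diagonal entries are $-|H_{nn'}|$, then $E_*$ can be its ground state energy. For $E=E_0$, $\Delta$ is then the Bose-Fermi gap.

A *query* either draws a configuration with probability $|\varphi_n|^2$, or returns, for a given $n$, the amplitudes $\varphi_n,\psi_n$ and row $n$ of $H$ with the corresponding values of $g$. We write $C$ for absolute constants and $\mathcal P$ for polynomials in $\Omega t$, $1/\varepsilon$ and $\ln(1/\min_ng_n)$. Our result is the following.

*Let $\tau\ge C$, $\varepsilon\le1/2$ and $\ln(1/\varepsilon)\le\tau/20$. For all $\varphi,\psi$, the amplitudes $\mathcal A_R$ and $\mathcal A_I$ can be computed within $\varepsilon$, with probability at least $2/3$, using respectively*

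$$
Q_R\le\mathcal P\exp\Big[\frac{\pi\tau}{4}+C\tau^{1/3}\ln^{2/3}\frac\tau\varepsilon\Big],\qquad
Q_I\le\mathcal P\exp\Big[\frac{\pi}{\sqrt2}\sqrt{\tau\ln\frac4\varepsilon}\,\Big]
\tag{3}
$$

*queries. Conversely, there are Hamiltonians (1), with $\mathcal P$ polynomial in $\tau/\varepsilon$, for which every classical algorithm with this guarantee needs*

$$
Q_R\ge\exp\Big[\frac{\pi\tau}{4}-C\sqrt\tau\Big],\qquad
Q_I\ge\exp\Big[\Big(\frac{\pi}{\sqrt2}-o(1)\Big)\sqrt{\tau\ln\frac1\varepsilon}\,\Big].
\tag{4}
$$

*In (4), $\tau\to\infty$, with $\varepsilon$ fixed in real time and $1\ll\ln(1/\varepsilon)\ll\tau$ in imaginary time.*

For comparison, the formula of [2] needs in the worst case $\varepsilon^{-2}e^{2\Delta t}$ trajectories in imaginary time and $\varepsilon^{-2}e^{2\lambda_0t}$ in real time, where $\lambda_0$ is the norm (2) of the hopping term. We shall also obtain $Q_R\le\mathcal Pe^{\lambda_0t}$, which is preferable to (3) at strong coupling.

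The representation behind (3) uses a Poisson clock of rate $\Omega$ and a walker carrying a factor $\sigma$, initially 1. At each ring of the clock, the walker moves from $n$ to $n'$ with probability $|G_{nn'}|g_{n'}/g_n$, and $\sigma$ is multiplied by the phase of $G_{nn'}$. With the remaining probability the walker stays and $\sigma$ becomes 0. For constant $g$, each active link jumps at rate $|\eta_{ij}|$, as in [2]. We stop the clock at an independent exponential time of mean $2t$. Let $J$ be the number of rings, $n'$ the final configuration, and $\chi$ an independent uniform angle. For every $f$ analytic on the closed disc of radius $R=1+1/(2\Omega t)$,

$$
(f(G)\psi)_n=(1+2\Omega t)\,g_n\,\mathbf E_n\Big[f(Re^{i\chi})\,e^{-iJ\chi}\,\sigma\,\frac{\psi_{n'}}{g_{n'}}\Big].
\tag{5}
$$

Cauchy's formula was combined with random walks in [6]. The gain here comes from the choice of $f$.

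In real time, let $\rho=1-1/\tau$ and $\tau'=\tau/\rho$, and define $y$ by $\rho z=\tanh y$. Then

$$
f_k(z)=e^{iky/2}\cosh y,\qquad
\omega(k)=\int\frac{dy}{2\pi}\,\frac{e^{i\tau'\tanh y-iky}}{\cosh^2y},\qquad
e^{-i(H-c)t}=\int\omega(k)\,f_k(G)^2\,dk .
\tag{6}
$$

In imaginary time, define $y$ by $\Omega(1-z)/\Delta=\cosh y$. Then

$$
f_k(z)=\cos\frac{ky}2,\qquad
\omega(k)=\int\frac{dy}{2\pi}\,e^{-\tau(\cosh y-1)-iky},\qquad
e^{-t(H-E)}=\int\omega(k)\,[2f_k(G)^2-1]\,dk .
\tag{7}
$$

All integrals run over the real line. Equations (5)-(7) are exact. They express the propagator as a superposition of waves in the variable $y$, each built from two stopped Poisson trajectories.

We now derive these formulas and bound their ingredients. By induction on $j$, the expectation of $g_n\sigma\psi_{n'}/g_{n'}$ after $j$ rings is $(G^j\psi)_n$. The stopping rule gives $\Pr(J=j)=R^{-j}/(1+2\Omega t)$, and the average of $R^{-j}f(Re^{i\chi})e^{-ij\chi}$ is the $j$th Taylor coefficient of $f$. This proves (5). The variable $y$ is real on the spectrum of $G$, in imaginary time because $H\ge E$. Hence (6) and (7) are Fourier inversions.

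In real time, $|z|\le R$ implies $|\rho z|\le1-1/(2\tau)$, so that $|\operatorname{Im}y|<\pi/4$ and $|\cosh y|^2\le2\tau$. In imaginary time, $f_k$ is even in $y$, and is therefore an analytic function of $\cosh y$ off $(-\infty,-1]$. On the disc we have $\operatorname{Re}\cosh y\ge-1/(2\tau)$, which gives $|\operatorname{Im}y|\le\pi/2+1/\tau$. Thus, respectively,

$$
\sup_{|z|\le R}|f_k|\le\sqrt{2\tau}\,e^{\pi|k|/8},\qquad
\sup_{|z|\le R}|f_k|\le e^{(\pi/4+1/\tau)|k|}.
\tag{8}
$$

The operator norm of $f_k(G)$ is much smaller: at most $\sqrt\tau$ in real time and at most 1 in imaginary time.

To bound $\omega$, move the integration to $\operatorname{Im}y=-\beta\operatorname{sgn}k$. In real time take $0\le\beta\le1/2$. On this line $|\operatorname{Im}\tanh y|\le\tan\beta\le\beta+\beta^3$ and $|\cosh y|\ge\cos\beta\cosh(\operatorname{Re}y)$, so

$$
|\omega(k)|\le e^{-|k|\beta+\tau'(\beta+\beta^3)} .
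$$

Put $\ell=2\ln(\tau/\varepsilon)$ and $\beta=(\ell/\tau')^{1/3}$. Cutting the integral (6) at

$$
|k|=K=\tau'(1+2\beta^2)=\tau+O(\tau^{1/3}\ell^{2/3})
\tag{9}
$$

changes the operator by at most $2\tau e^{-\ell}/\beta\le\varepsilon/2$.

In imaginary time take $0\le\beta\le1$. The inequality $\cosh u\ge1+u^2/2$ gives $|\omega(k)|\le\tau^{-1/2}e^{-|k|\beta+\tau\beta^2/2}$. With $\beta=\sqrt{2\ell/\tau}$ we find

$$
\int_{|k|>\sqrt{2\tau\ell}}|\omega(k)|\,dk\le2e^{-\ell},\qquad1\le\ell\le\tau/2 .
\tag{10}
$$

Cutting (7) at $K=\sqrt{2\tau\ln(4/\varepsilon)}$ therefore costs at most $\varepsilon/2$. In both cases $|\omega|\le1$.

We turn to the algorithm. Say that an operator $T$ has *weight* $L$ if, for all $\psi$,

$$
(T\psi)_n=L\,g_n\,\mathbf E_n[\sigma\,\psi_{n'}/g_{n'}],\qquad|\sigma|\le1,
$$

where the law $P(n,n')$ of the endpoint makes $g_n^2P(n,n')$ symmetric. Our walk has this symmetry because $G$ is Hermitian. So $f_k(G)$ and its adjoint have weight $1+2\Omega t$ times the bound (8). Direct sampling of a product of two such operators would cost $L^4$. The following statement reduces this to $L^2$.

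*Let $T,T'$ have weight $L\ge1$ and operator norm at most $F\ge1$. There is an estimator whose mean is within $\varepsilon$ of $\langle T\varphi|T'\psi\rangle$, whose second moment is at most $\mathcal P'L^2$, and which uses on average at most $\mathcal P'$ trajectories. Here $\mathcal P'$ is polynomial in $F$, $1/\varepsilon$, $\ln L$ and $\ln(1/\min_ng_n)$.*

Factorizing at an intermediate configuration is the idea of multilevel methods [10] and bidirectional estimators [11], and random doubling of the sample size follows [12]. We must in addition locate the few intermediate configurations that matter.

Discard the components of $\varphi$ with $|\varphi_n|/g_n\le\varepsilon/(2F^2)$. This changes the amplitude by at most $\varepsilon/2$. Divide the others into classes $v/2<|\varphi_n|/g_n\le v$, with $v$ doubling from one class to the next. There are $\mathcal J=O(\ln[F/(\varepsilon\min_ng_n)])$ classes, so it suffices to treat one of them with bias $\varepsilon/(2\mathcal J)$. Let $\varphi_v$ be the restriction of $\varphi$ to the class, and put $u=\varphi_v/(vg)$.

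A *trial* at $n$ runs a trajectory of $T$ and declares a *hit* with probability $|u_{n'}|^2$. Its value is $Y=\sigma/\bar u_{n'}$ for a hit and $Y=0$ otherwise, so $|Y|\le2$. Let $p_n$ be the probability of a hit and $a_n$ the mean of $Y$ given a hit. For a trajectory of $T'$, let $Y'=\sigma\psi_{n'}/g_{n'}$, with mean $a'_n$. Then

$$
(T\varphi_v)_n=Lvg_np_na_n,\qquad(T'\psi)_n=Lg_na'_n .
$$

With $\pi_n=v^2g_n^2p_n$ and $s_n=p_n|a_n|^2$, it follows that

$$
\langle T\varphi_v|T'\psi\rangle=\frac{L^2}{v}\sum_n\pi_n\bar a_na'_n,\qquad
\sum_n\pi_ns_n\le\frac{F^2}{L^2},\qquad
\sum_ng_n^2|a'_n|^2\le\frac{F^2}{L^2}.
\tag{11}
$$

The symmetry of the walk also gives $\sum_ng_n^2\,\mathbf E_n|Y'|^2\le1$.

Fix a power of two $m_*\ge\max(2,L^2)$ and put $h=400\ln m_*$. The estimator is defined as follows.

1. Draw a configuration from $|\varphi|^2$ and return 0 if it lies outside the class. Otherwise run a trajectory of $T$ from it and call the endpoint $n$. By symmetry, $n$ is obtained with probability $\pi_n$.
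2. Accumulate $m=1,2,4,\dots,m_*$ trials at $n$. Let $\nu_m$ be the number of hits and $S_m$ the sum of the values. Stop at the first level $M$ that *fires*, meaning $|S_M|^2>h\nu_M$. Before each doubling, toss a fair coin and return 0 on tails. Return 0 also if no level fires.
3. Let $\hat a$ be the average of $Y$ over $\nu_M$ fresh hits, and $\hat a'$ the average of $m_*$ fresh values of $Y'$. Return $(L^2/v)\,M\,\overline{\hat a}\,\hat a'$.

For the analysis, regard the trials as drawn in advance, independently of the coins. Level $m$ then survives the coins with probability $1/m$. By Hoeffding's inequality conditional on $\nu_m$, and Chernoff's bounds for $\nu_m$, the inequalities

$$
|S_m-\nu_ma_n|\le\tfrac12\sqrt{h\nu_m},\qquad
\tfrac12mp_n-\tfrac h8\le\nu_m\le2mp_n+\tfrac h8
\tag{12}
$$

fail at a given level with probability at most $6e^{-h/64}$. They therefore hold at all levels except with probability $m_*^{-2}$.

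Assume (12). If level $m$ fires, then $\nu_m>h/4$ and $\nu_m|a_n|^2>h/4$. Hence $\nu_m\le4mp_n$ and $ms_n\ge h/16$. If it does not fire, then $\nu_m|a_n|^2\le9h/4$, and hence $ms_n\le6h$. Consequently

$$
h/16\le Ms_n\le12h,\qquad4/\nu_M\le|a_n|^2 .
\tag{13}
$$

The mean of the estimator is the first sum in (11), with each term multiplied by the probability that some level fires. This probability is at least $1-m_*^{-2}$ when $s_n>6h/m_*$. On the other configurations, $T\varphi_v$ has squared norm at most $6hL^2/m_*$. The bias is thus at most $F^2m_*^{-2}+FL\sqrt{6h/m_*}$, which is small enough for some $m_*\le\mathcal P'L^2$.

By (13), the second moment is at most

$$
L^4\sum_ng_n^2\,p_n\,\mathbf E_n\Big[M\Big(|a_n|^2+\frac4{\nu_M}\Big)\Big]\Big(|a'_n|^2+\frac{\mathbf E_n|Y'|^2}{m_*}\Big)
\le25hL^4\Big(\frac{F^2}{L^2}+\frac1{m_*}\Big)\le50hF^2L^2 .
$$

Here and below, expressions containing $M$ are zero if no level fires. Step 2 uses on average at most $1+\log_2m_*$ trials. So do the fresh hits, since level $m$ contributes at most $m^{-1}\mathbf E\nu_m/p_n=1$. The mean number of trajectories of $T'$ is

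$$
m_*\sum_n\pi_n\mathbf E_n[1/M]\le16m_*F^2/(hL^2)+1\le\mathcal P'.
$$

This proves the statement.

To obtain (3), draw $k$ uniformly from $[-K,K]$, apply the estimator to $T=f_k(G)^\dagger$ and $T'=f_k(G)$ with bias $\varepsilon/(CK)$, and multiply by $2K\omega(k)$. The constant term in (7) is handled by $f_0=1$. A trajectory takes on average $1+2\Omega t$ queries. By (8) and Chebyshev's inequality, the total cost is $\mathcal Pe^{\pi K/4}$ in real time and $\mathcal Pe^{\pi K/2}$ in imaginary time. Markov's inequality turns these mean costs into fixed bounds, and (3) follows from (9) and (10). Only a few configurations and running sums are stored.

The formula of [2], written with a clock of rate $\lambda_0$ for the hopping term, gives $e^{\pm iHt/2}$ the weight $e^{\lambda_0t/2}$, since the potential contributes only a phase. Applying the same estimator to these two unitaries gives $Q_R\le\mathcal Pe^{\lambda_0t}$.

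The ground state energy benefits as well. Suppose that $\varphi=\psi$ has projection of norm at least $\gamma$ on the ground space, and take $t=(2/\delta)\ln(2/\gamma)$. Then $\mathcal A_I\ge\gamma^4/4$ if $E_0\le E+\delta$, while $\mathcal A_I\le\gamma^4/16$ if $E_0\ge E+2\delta$. Start from the sign-free bound and raise $E$ in steps of $\delta$ as long as the first case is excluded. This preserves $E\le E_0$ and ends with $E_0<E+2\delta$. Lowering $E_*$ by $C\delta$ ensures the hypotheses of (3). The exponential part of the cost is $(2/\gamma)^{C\sqrt{\Delta/\delta}}$, in place of $e^{2\Delta t}=(2/\gamma)^{4\Delta/\delta}$.

We now prove (4). We construct two random states that have different amplitudes but nearly equal covariances. Matching moments is a familiar route to spectral lower bounds [6,13].

Let $r$ be an even integer nearest to $\tau/\varepsilon$, and let $D=\lceil(\tau/\varepsilon)^7\rceil$. Take $D$ disjoint rings of $r$ sites, with one spin-up fermion on each. All links have hopping $\Omega/(2D)$, except that the link closing each ring has the opposite sign. There are $\mathcal N=r^D$ configurations. We have $H=-\Omega G$, where $G$ is the average of $D$ commuting one-ring matrices $G_1$, each with spectrum in $[-q,q]$ and largest eigenvalue $q=\cos(\pi/r)$. We take $g$ constant. In real time, $c=0$ and $\lambda=\Omega$. In imaginary time, $E_*=-\Omega$ is exactly the sign-free ground state energy, and $E=E_0=-\Omega q$. The algorithm may know $H$ completely.

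For $z\in[-q,q]$, define on the sites of one ring

$$
\Gamma_z(i,i')=\cos\frac{\pi(i-i')}{r}\;\Big(\frac zq\Big)^{d(i,i')},
\tag{14}
$$

where $d$ is the ring distance and $0^0=1$. The first factor is a Gram matrix. The second is positive semidefinite, because an even ring embeds isometrically in a hypercube, where it becomes a tensor product of positive semidefinite $2\times2$ matrices. Hence $\Gamma_z/r$ is a density matrix. Directly from (14),

$$
\operatorname{tr}(\Gamma_zG_1)/r=z,\qquad\operatorname{tr}\Gamma_z^2/r^2\le1/2 .
\tag{15}
$$

Moreover $\cos(\pi d/r)\le q^d$ for $0\le d\le r/2$, by concavity of $\ln\cos$. Each entry of $\Gamma_z^{\otimes D}$ is therefore a power of $z$ times a coefficient of modulus at most 1 that does not depend on $z$.

Let $\mu_0,\mu_1$ be probability measures on $[-q,q]$ whose moments of every order differ by at most $\theta$, where $\ln(1/\theta)\le C\tau$. For $b=0,1$, let $\xi$ be a centered real Gaussian vector with covariance

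$$
\Sigma_b=\tau^{-1}\mathbb 1+(1-\tau^{-1})\int\Gamma_z^{\otimes D}\,d\mu_b(z).
$$

The matrix $B=\Sigma_1-\Sigma_0$ has zero diagonal, and its entries have modulus at most $\theta$.

Let $\Phi$ be bounded by 1 on $[-q,q]$, with Lipschitz constant $\operatorname{Lip}\Phi$. In the state $(\Gamma_z/r)^{\otimes D}$, the operator $G$ has mean $z$ and variance at most $1/D$. Since $\Gamma_0=\mathbb 1$, the mean of $\langle\xi|\Phi(G)|\xi\rangle/\mathcal N$ is

$$
\tau^{-1}\Phi(0)+(1-\tau^{-1})\int\Phi\,d\mu_b+O(D^{-1/2}\operatorname{Lip}\Phi).
\tag{16}
$$

Its variance is at most $C\operatorname{tr}\Sigma_b^2/\mathcal N^2\le C2^{-D}$, by (15). The choice $\Phi=1$ controls $\|\xi\|$.

To make a unit vector $\varphi=\psi$, multiply $\xi$ by $[(1-2^{-D/4})/\mathcal N]^{1/2}$ and enlarge one uniformly chosen entry. With probability $1-o(1)$ this is possible and adds a vector of norm $O(2^{-D/8})$. So $\langle\psi|\Phi(G)|\psi\rangle$ is given by (16) with probability $1-o(1)$, up to an error $O(2^{-D/8})$. An algorithm making at most $1/\theta$ queries meets the enlarged entry with probability $o(1)$. Also $\max_n\xi_n^2\le4\ln\mathcal N$ with probability $1-o(1)$, so samples from $|\psi|^2$ can be simulated by rejection from the uniform distribution. Thus $Q\le1/\theta$ queries are simulated, up to probability $o(1)$, by reading $Q'=O(\tau Q\ln\mathcal N)$ entries of $\xi$.

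We claim that *the acceptance probability of any test that adaptively reads $Q'$ entries differs between the two ensembles by at most*

$$
C\,\tau\,\theta\,Q'\sqrt{\ln\mathcal N}.
\tag{17}
$$

The proof adapts the Gaussian interpolation and second-level bounds used for the Forrelation problem [14]. For the covariance $\Sigma_0+sB$, with $0\le s\le1$, write $\xi=\xi'+\tau^{-1/2}\zeta$, where $\zeta$ is standard white noise independent of $\xi'$. Let $X\in\{0,1\}$ be the output of the test. The Gaussian density obeys $\partial_sp=\frac12\sum B_{nn'}\partial_n\partial_{n'}p$. Letting the derivatives act on the density of the white noise gives

$$
\frac d{ds}\mathbf EX=\frac\tau2\,\mathbf E\Big[X\sum_{n\ne n'}B_{nn'}\zeta_n\zeta_{n'}\Big].
$$

Condition on $\xi'$ and on the coins of the test. We may assume that it reads distinct entries $n_1,\dots,n_{Q'}$. Each $\zeta_{n_i}$ is standard normal given the past, and the unread variables remain independent and centered. The right side therefore equals

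$$
\tau\,\mathbf E\Big[X\sum_i\zeta_{n_i}V_i(n_i)\Big],\qquad V_i(n)=\sum_{j<i}B_{nn_j}\zeta_{n_j}.
$$

For fixed $n$, $V_i(n)$ is a martingale with conditionally Gaussian increments of variance at most $\theta^2$. Its tails are sub-Gaussian, so $\mathbf E\max_nV_i(n)^2\le C\theta^2Q'\ln\mathcal N$. The terms $\zeta_{n_i}V_i(n_i)$ are orthogonal. Schwarz's inequality and integration over $s$ give (17).

It follows that, if the amplitudes in the two ensembles are separated by more than $2\varepsilon$, then

$$
Q\ge\theta^{-1}(\tau/\varepsilon)^{-C}.
\tag{18}
$$

It remains to choose the measures. For $\kappa>2\sqrt\tau$, let

$$
y_j=\frac{j\pi}\kappa\quad(j\in\mathbb Z),\qquad
w(y)=\frac{2\sqrt\tau}{\kappa}\,\frac{\sin^2(\sqrt\tau\,y)}{\tau y^2}.
$$

Poisson summation gives

$$
\sum_jw(y_j)e^{iky_j}=2\sum_{l\in\mathbb Z}\Big(1-\frac{|k-2l\kappa|}{2\sqrt\tau}\Big)_+ .
\tag{19}
$$

Taking $k=0$ and $k=\kappa$ shows that the even and the odd $j$ each carry total weight 1. Let $\mu_0$ place mass $w(y_j)$ at $z(y_j)$ for even $j$, and let $\mu_1$ do the same for odd $j$. Here

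$$
z(y)=q\tanh y,\quad\alpha=\pi/4\quad\text{(real time)},\qquad
z(y)=q^{\cosh y},\quad\alpha=\pi/2\quad\text{(imaginary time)}.
$$

In both cases $z$ is analytic and bounded by 1 on the strip $|\operatorname{Im}y|\le\alpha$. Integrate $\kappa w(y)z(y)^d/\sin\kappa y$ around this strip. Its horizontal sides have $|\sin\kappa y|\ge\sinh\kappa\alpha$. Its vertical sides, taken midway between the poles, vanish at infinity. For every integer $d\ge0$ we obtain

$$
\Big|\sum_j(-1)^jw(y_j)z(y_j)^d\Big|\le\frac{2e^{2\alpha\sqrt\tau}}{\alpha\sqrt\tau\sinh\kappa\alpha}\le e^{-\alpha(\kappa-2\sqrt\tau)}=:\theta .
\tag{20}
$$

In real time, $\Phi(z)=e^{i\tau z}$ and we choose $\kappa=q\tau$. Then

$$
\Phi(z(y_j))=(-1)^je^{i\kappa(\tanh y_j-y_j)} .
$$

The last factor tends to 1 uniformly for $|y_j|\le\tau^{-2/5}$, and the remaining nodes have total weight $O(\tau^{-1/10})$. By (16), the amplitude tends to $+1$ in one ensemble and to $-1$ in the other. Equations (18) and (20) give the first bound in (4).

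In imaginary time, $\Phi(z)=\exp[-\tau(q-z)/(1-q)]$. Since $1-q$ is of order $\varepsilon^2/\tau^2$, the error term in (16) is $o(\varepsilon)$. Furthermore

$$
\Phi(z(y))=e^{-\tau(\cosh y-1)}+o(\varepsilon)
$$

uniformly in real $y$. Indeed, the exponents differ by $O(\tau(1-q))$ when $\cosh y\le2$, and otherwise both functions are below $e^{-\tau/2}$. By (7) and (19), the two amplitudes differ, up to $o(\varepsilon)$, by

$$
2(1-\tau^{-1})\sum_{l\ \mathrm{odd}}\int\omega(k)\Big(1-\frac{|k-l\kappa|}{2\sqrt\tau}\Big)_+dk .
\tag{21}
$$

Choose $\kappa=\sqrt{2\tau\ell}$ and $\ell=c'\ln(1/\varepsilon)$, with $0<c'<1$ fixed. The terms with $|l|\ge3$ have disjoint supports in $|k|>2\kappa$, so by (10) they contribute at most $4e^{-4\ell}$.

For the terms $l=\pm1$, note that $\omega$ is even. For $0\le k=o(\tau)$, move the contour in (7) to $\operatorname{Im}y=-\beta$ with $\sin\beta=k/\tau$:

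$$
\omega(k)=e^{-k\beta+\tau(1-\cos\beta)}\int\frac{du}{2\pi}\,e^{-\tau\cos\beta\,(\cosh u-1)+ik(\sinh u-u)} .
$$

After rescaling $u$ by $\sqrt\tau$, dominated convergence shows that the integral is $(1+o(1))/\sqrt{2\pi\tau}$. For $|k-\kappa|\le2\sqrt\tau$, the prefactor is $e^{-(1+o(1))\ell}$. Hence (21) is at least $\varepsilon^{c'+o(1)}$, which is much larger than $\varepsilon$. Insert (20) in (18), note that $\ln(\tau/\varepsilon)=o(\kappa)$, and let $c'\uparrow1$. This gives the second bound in (4).

The optimality just proved concerns additive error and the worst case over states given by samples and amplitudes. Particular states or lattices may admit faster methods. The quantities $\lambda$ and $\Delta$ are typically extensive, so (3) does not remove the exponential dependence on the volume. Finally, if only the hopping norm is fixed and the potential is arbitrary, our bounds place the real time exponent between $\pi\lambda_0t/4$ and $\lambda_0t$; we have not closed this gap.

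---

[1] M. Troyer and U.-J. Wiese, Phys. Rev. Lett. **94**, 170201 (2005).

[2] M. Beccaria, C. Presilla, G. F. De Angelis and G. Jona-Lasinio, Europhys. Lett. **48**, 243 (1999), cond-mat/9810347.

[3] G. F. De Angelis, G. Jona-Lasinio and V. Sidoravicius, J. Phys. A **31**, 289 (1998).

[4] M. Ostilli and C. Presilla, J. Phys. A **38**, 405 (2005).

[5] D. Stahlke, Phys. Rev. A **90**, 022302 (2014).

[6] A. Montanaro and C. Shao, *Quantum and classical query complexities of functions of matrices*, arXiv:2311.06999.

[7] S. Sachdeva and N. K. Vishnoi, Found. Trends Theor. Comput. Sci. **9**, 125 (2014).

[8] S. Gharibian and F. Le Gall, SIAM J. Comput. **52**, 1009 (2023); F. Le Gall, arXiv:2410.21833.

[9] M. Caffarel, F. X. Gadea and D. M. Ceperley, Europhys. Lett. **16**, 249 (1991); M. E. Stroeks, J. Helsen and B. M. Terhal, New J. Phys. **24**, 103024 (2022).

[10] C. H. Mak, R. Egger and H. Weber-Gottschick, Phys. Rev. Lett. **81**, 4533 (1998); M. Lüscher and P. Weisz, JHEP **09** (2001) 010.

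[11] P. Lofgren, S. Banerjee and A. Goel, *Personalized PageRank estimation and search: a bidirectional approach*, WSDM 2016.

[12] L. A. Levin, Combinatorica **7**, 357 (1987); C.-H. Rhee and P. W. Glynn, Oper. Res. **63**, 1026 (2015).

[13] Y. Jin, C. Musco, A. Sidford and A. V. Singh, *Moments, random walks, and limits for spectrum approximation*, COLT 2023.

[14] S. Aaronson and A. Ambainis, SIAM J. Comput. **47**, 982 (2018); R. Raz and A. Tal, *Oracle separation of BQP and PH*, STOC 2019; A. Tal, *Towards optimal separations between quantum and randomized query complexities*, FOCS 2020.
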